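\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\co}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\git}{/\!/}
\newcommand{\pr}{\noindent\underline{\bf Proof:} }
\newcommand{\rek}{\medskip\noindent\underline{\bf Remark:} }

\begin{document}

\title{On infinite series of exceptional Mukai flops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

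I show that each of the two Mukai flops of type $E_6$ gives rise to an infinite series of fundamental symplectic flops. Hence the flops of classical type and of quiver varieties, together with finitely many others, cannot generate all symplectic flops. The new flops come out of a classification of the smooth Hamiltonian reductions of $T^*(G/P\times W)$, for $W$ a large representation. The answer is governed by Jordan algebras and by the octonions.

\begin{center}{\bf Introduction}\end{center}

Consider two projective symplectic resolutions of an affine cone:
$$
\begin{array}{ccccc}
X & & \dashrightarrow & & X'\\
& \searrow & & \swarrow\\
& & Y
\end{array}
$$
I call this birational map a \emph{fundamental flop} if it is not an isomorphism, both contractions are small, and $\Pic X\simeq\Z$. Then $Y$ has no third projective symplectic resolution, so the map cannot be factored.

For nilpotent orbit closures, Fu \cite{fu} and Namikawa \cite{namikawa} reduce all flops to the Mukai flops $T^*G/P\dashrightarrow T^*G/Q$ of types $A$, $D$, $E_{6,I}$ and $E_{6,II}$. Chaput \cite{chaput} described the last two, and showed that $E_{6,I}$ is the ordinary Mukai flop of a projective plane over the octonions. Other flops are obtained by varying the stability condition in a Hamiltonian reduction of a vector space, for instance in a quiver variety \cite{nakajima}. One could hope for a general picture like that of simple Lie algebras, with classical families and a finite number of exceptions. The aim of this article is to show that the exceptions are infinite in number.

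\medskip

The construction is as follows. The decomposition $\mathfrak e_6=\g_2\oplus(\mathfrak{sl}_3\otimes\mathbb O)$ makes $PGL_3$ act on every flag variety $Z$ of type $E_6$. Let $X_r(Z)$ be the Hamiltonian reduction of $T^*(Z\times\mathfrak{sl}_3^{\,r})$ by this group. I prove that for all $r\geq3$ there are fundamental flops
$$
X_r(E_6/P_1)\dashrightarrow X_r(E_6/P_6)\qquad\mbox{and}\qquad X_r(E_6/P_3)\dashrightarrow X_r(E_6/P_5)
$$
between smooth symplectic varieties of dimensions $16r+16$ and $16r+34$ (theorem \ref{flops}). The cones that they resolve have no smooth factor. Even locally at the vertex, they are neither Hamiltonian reductions of vector spaces nor slices in classical nilpotent orbit closures (theorem \ref{exceptional} and corollary \ref{infinite}).

It is very unusual for such a reduction to be smooth, and the second result says exactly when this happens. Let $G$ be simple and not of type $A$, let $P$ be a maximal parabolic subgroup, and let $H$ be any non-trivial connected semisimple subgroup of the adjoint group. Let $W$ be any $H$-module containing three copies of the adjoint one. Theorem \ref{classification} shows that the reduction of $T^*(G/P\times W)$ by $H$ is smooth only in the following cases: $H=PGL_2$ and $\g$ is built from a Jordan algebra, or $H=PGL_3$ and $\g=\mathfrak e_6$ is built from the octonions. It also gives the exact list of the possible $P$ and $W$. All these reductions are conical symplectic resolutions of Picard number one. Besides the four series of type $E_6$, there are three series of type $E_7$.

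\medskip

Let me indicate the closest earlier work. The standard examples of conical symplectic resolutions are reviewed in \cite{bpw,kamnitzer}. Li \cite{li} obtains further ones as fixed loci in quiver varieties. I have not compared them with the series where $G$ is classical, and I claim novelty for the examples only in types $E_6$ and $E_7$. Quotients of flag varieties by a principal $SL_2$ are studied in \cite{st}. The gradings which occur below were classified by Tits \cite{tits} and Berman--Moody \cite{bm}. The proof of proposition \ref{free} adapts the familiar argument that semistability implies stability when rank and degree are coprime. Lemma \ref{fibre} is an estimate of the kind used for large representations in \cite{hss}.

I do not classify all fundamental flops. Moreover, the hypothesis on $W$ is really used in the proof of the classification, and small modules may allow other smooth reductions.

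Section \ref{s1} shows that smoothness is equivalent to freeness of the action. Section \ref{s2} lists the relevant gradings, and section \ref{s3} proves the classification. The flops are constructed in section \ref{s4}.

\tableofcontents

\section{Hamiltonian reductions of $T^*(G/P\times W)$}\label{s1}

\subsection{Notations}

The ground field is $\C$. Let $G$ be a simply connected simple group, $G_{ad}$ its adjoint group, and $P$ a maximal parabolic subgroup. Set $Z=G/P$ and let $L$ be the ample generator of $\Pic Z$. Simple roots are numbered as in \cite{bourbaki}. For $z\in Z$, I identify $T^*_zZ$ with the nilradical of the stabilizer of $z$ in $\g$.

Let $H\subset G_{ad}$ be a non-trivial connected semisimple subgroup, of dimension $h$. Its Lie algebra $\h$ is identified with its dual by the Killing form. Let $W=W'\oplus\h^3$ be an $H$-module. Set
$$M'=T^*(Z\times W'),\qquad M=T^*(Z\times W)=M'\times\h^3\times\h^3 .$$
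If $\mu'$ is the moment map of $M'$, that of $M$ is
$$\mu(x,A,B)=\mu'(x)+\textstyle\sum_{i=1}^3[A_i,B_i].$$
The variety $M$ is projective over $\g\times W\times W^*$. The pull-back of $L$ is relatively ample, and one of its powers is $H$-linearized. This defines semistable points, and the reduction to be studied is
$$X=N^{ss}\git H,\qquad\mbox{where }N=\mu^{-1}(0).$$

A one-parameter subgroup $\nu$ of $H$ defines a parabolic subgroup $P(\nu)\subset H$. Its Lie algebra $\mathfrak p(\nu)$ consists of the elements of $\h$ which have a limit under $\nu(t)$ as $t\to0$. For $p\in M$, let $e(p,\nu)$ be the Hilbert--Mumford weight. It is $+\infty$ if $\nu(t)p$ has no limit. Otherwise it is, up to the usual sign, the weight of $\nu$ on the fibre of $L$ at the limit. I use the following facts \cite{git,kempf}.
\begin{itemize}
\item The point $p$ is semistable if and only if $e(p,\nu)\geq0$ for all $\nu$.
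\item The weight $e(p,\nu)$ is unchanged when $\nu$ is conjugated by an element of $P(\nu)$.
\item If $p$ is not semistable, there is a $\nu$ such that $e(p,\nu)<0$ and $P(\nu)$ contains the stabilizer of $p$.
\end{itemize}
In our relative setting, Kempf's theorem is applied to the representation $H^0(Z,L)^*\times\g\times W\times W^*$, and to the subspace where the first coordinate vanishes.

\subsection{The zero fibre of the moment map}

Let $U\subset\h^3$ be the set of triples which are contained in no proper parabolic subalgebra. These are the triples with closed orbit and finite stabilizer, so $U$ is the inverse image of an open subset of $\h^3\git H$. Let $N_U\subset N$ be defined by the condition $A\in U$. All its points are stable, and $N_U$ is the inverse image in $N^{ss}$ of an open subset $X_U=N_U/H$ of $X$.

\begin{lemm}\label{fibre}
The scheme $N$ is irreducible and normal, and $N_U$ is smooth. The complements of $U$ in $\h^3$ and of $N_U$ in $N$ have codimension at least two.
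\end{lemm}

\pr
I first claim that the set $I$ of pairs $(A,y)\in(\h^3-U)\times\h$ such that $[A_i,y]=0$ for all $i$ has dimension at most $3h-2$.

Consider the pairs with $y=0$. The triples lying in some conjugate of a parabolic subalgebra of codimension $u\geq1$ depend on at most $u+3(h-u)\leq3h-2$ parameters.

Now let $y\neq0$ have an orbit of dimension $2a$, and let $y=y_s+y_n$ be its Jordan decomposition. Up to conjugacy there are finitely many possibilities for the centralizer $\mathfrak l$ of $y_s$ and for $y_n\in\mathfrak l$. The centre of $\mathfrak l$ has dimension at most $\frac12\operatorname{codim}\mathfrak l\leq a$. Hence these $y$ depend on at most $3a$ parameters, and the pairs $(A,y)$ on at most $3a+3(h-2a)\leq 3h-3$. This proves the claim.

Let $\mathfrak z(A)$ be the centralizer of $A$ in $\h$. The linear map $B\mapsto\sum[A_i,B_i]$ has image $\mathfrak z(A)^\perp$. So the fibre of $N$ over $(x,A)$ is empty or of dimension $2h+\dim\mathfrak z(A)$. It follows that $N_U$ is an affine bundle over $M'\times U$, of dimension $\dim M'+5h$, and that
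$$\dim(N-N_U)\leq\dim M'+2h+\dim I\leq\dim M'+5h-2 .$$
Since $N$ is defined by $h$ equations, each of its components has dimension at least $\dim M'+5h$. Thus $N$ is an irreducible complete intersection which is smooth in codimension one, and it is normal.
\qed

\subsection{Smoothness and freeness}

\begin{prop}\label{smooth}
The variety $X$ is smooth if and only if $H$ acts freely on $N^{ss}$. In this case it is symplectic.
\end{prop}

\pr
If the action is free, then $\mu$ is a submersion along $N^{ss}$, and $X$ is an ordinary symplectic reduction.

Assume that $X$ is smooth. A general point of $N_U$ has trivial stabilizer, since a general $A$ generates $\h$ and the centre of $H$ acts faithfully on $Z$. Let $p\in N_U$ and let $\Gamma$ be its finite stabilizer. By Luna's slice theorem, $X$ is locally the quotient of the symplectic vector space $T_pN/T_p(H.p)$ by a faithful action of $\Gamma$. A symplectic group contains no pseudo-reflection, so $\Gamma=1$. Therefore $H$ acts freely on $N_U$, and $X_U$ is symplectic.

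The complement of $X_U$ contains no divisor. Indeed, such a divisor would be Cartier, and its inverse image would have codimension one in $N$, against lemma \ref{fibre}. So the natural Poisson structure of $X$ is everywhere non-degenerate.

Suppose that $s\neq1$ fixes a point of $N^{ss}$. The Hamiltonian flow of an $H$-invariant function commutes with $s$ and preserves $\mu$. Hence the ideal sheaf of the closure of the image of $(N^{ss})^s$ in $X$ is a Poisson ideal. It is not the unit ideal, and it is not zero because this image does not meet $X_U$. This is impossible on a connected symplectic manifold.
\qed

\section{Gradings by a root system of type $A$}\label{s2}

When $G$ has type $A$, the variety $T^*Z$ is itself a Hamiltonian reduction of a vector space, and so is $X$. From now on I assume that $G$ is \emph{not of type $A$}. Its centre then has order at most four.

\subsection{Jordan algebras and octonions}

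Let $H\simeq PGL_n$. Following \cite{bm}, I say that $H$ \emph{grades} $\g$ if every non-zero weight of the $H$-module $\g$ is a root of $H$. Examples are given by Tits' decompositions
$$\g=\operatorname{Der}(J)\oplus(\mathfrak{sl}_2\otimes J)\qquad\mbox{and}\qquad\mathfrak e_6=\g_2\oplus(\mathfrak{sl}_3\otimes\mathbb O),$$
where $J$ is a simple Jordan algebra and $\mathbb O$ is the algebra of complex octonions \cite{tits,bm}. They are listed in the following array. The coweight $\lambda_1$ is the first fundamental coweight of $H$, and the last column is explained in subsection \ref{adm}.
$$
\begin{array}{|c|c|c|c|c|}
\hline
G & H & \g^H & \lambda_1 & \mbox{admissible nodes }k\\
\hline
Spin_m,\ m\geq7 & SO_3 & \mathfrak{so}_{m-3} & \omega_1^\vee & \mbox{the spin nodes}\\
\hline
Sp_{2l},\ l\geq2 & PGL_2 & \mathfrak{so}_l & \omega_l^\vee & k\mbox{ odd}\\
\hline
Spin_{2l},\ l\geq4\mbox{ even} & PGL_2 & \mathfrak{sp}_l & \omega_l^\vee & k\leq l-2\mbox{ odd, one spin node}\\
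\hline
E_7 & PGL_2 & \mathfrak f_4 & \omega_7^\vee & 2,5,7\\
\hline
E_6 & PGL_3 & \g_2 & \omega_1^\vee & 1,3,5,6\\
\hline
\end{array}
$$
In the second and third rows, $SL_2$ acts on the first factor of $\C^{2l}=\C^2\otimes\C^l$. The next result is known, but its proof is short.

\begin{prop}\label{gradings}
Up to automorphisms of $G$, these are the only subgroups $H\simeq PGL_n$ which grade $\g$.
\end{prop}

\pr
Let $\lambda_1,\dots,\lambda_{n-1}$ be the fundamental coweights of $H$, seen as coweights of $G$. Choose the positive roots of $G$ so that $\sum\lambda_i$ is dominant. Each of them restricts to zero or to a positive root of $H$. Hence each $\lambda_i$ is a minuscule coweight of $G$, and so is non-zero modulo the coroot lattice of $G$.

This lattice contains the coroots of $H$. Modulo it, we have $\lambda_i\equiv i\lambda_1$ and $n\lambda_1\equiv0$. So the class of $\lambda_1$ has order exactly $n$, and $n\leq4$.

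If $n=4$, then $G$ has type $D_l$ with $l\geq5$ odd, $\lambda_1$ is a spin coweight and $\lambda_2=\omega_1^\vee$. The ratio $|\lambda_1|^2/|\lambda_2|^2$ equals $l/4$ in $\g$ and $3/4$ in $\h$, a contradiction.

If $n=2$, the minuscule coweights of order two are those of the first four rows, up to automorphisms. An $\mathfrak{sl}_2$-triple is determined up to conjugacy by its semisimple element, which here is $2\lambda_1$.

If $n=3$, then $G=E_6$ and $\{\lambda_1,\lambda_2\}=\{\omega_1^\vee,\omega_6^\vee\}$. The zero weight space of $\g$ is the Levi subalgebra $\mathfrak l=\mathfrak{so}_8\oplus\C^2$. The weight spaces of the two simple roots of $H$ are two distinct $8$-dimensional representations of $\mathfrak{so}_8$, and they contain the Chevalley generators $e_1$ and $e_2$ of $\h$. By $\mathfrak{sl}_2$-theory, $[\mathfrak l,e_i]$ is the whole weight space, so $e_i$ is not isotropic. The Levi subgroup is transitive on such pairs, because $Spin_7$ is transitive on the spinors of given non-zero norm. Finally, $e_1,e_2,\lambda_1,\lambda_2$ determine $\h$.
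\qed

\subsection{Admissible pairs}\label{adm}

The inclusion $PGL_n\subset G_{ad}$ lifts to a morphism $SL_n\to G$, which maps centre to centre. So the centre of $SL_n$ acts on the fibres of $L$ by a character.

\begin{defi}
The pair $(Z,H)$ is admissible if $H\simeq PGL_n$ grades $\g$ and this character is faithful.
\end{defi}

If $Z=G/P_k$, the last condition means that $\langle\omega_k,\lambda_1\rangle$ has order $n$ in $\Q/\Z$. This number is the coefficient of $\alpha_k^\vee$ in $\lambda_1$, and the tables of \cite{bourbaki} give the last column of the array. For example, the coefficients are $\frac13(4,3,5,6,4,2)$ for $E_6$ and $\frac12(2,3,4,6,5,4,3)$ for $E_7$.

\section{Classification of the smooth reductions}\label{s3}

\subsection{Admissible pairs give free actions}

For a non-empty proper subset $I\subset\{1,\dots,n\}$, let $\lambda_I(t)\in PGL_n$ be the diagonal matrix with entries $t$ on $I$ and $1$ elsewhere.

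\begin{prop}\label{free}
Let $(Z,H)$ be admissible, and let $W$ be a sum of adjoint and trivial modules. Then $H$ acts freely on $M^{ss}$.
\end{prop}

\pr
Let $s\neq1$ be a semisimple element fixing a point $p\in M$, and let $z\in Z$ be the image of $p$. I show that $p$ is not semistable. We may assume that $s=\operatorname{diag}(s_1,\dots,s_n)$. Set $I=\{i:s_i=s_1\}$ and $\lambda=\lambda_I$.

A root of $H$ which is trivial on $s$ is trivial on $\lambda$. Since all the non-zero weights of $\g$, $W$ and $W^*$ are roots, every vector of these modules which is fixed by $s$ is fixed by $\lambda$. Moreover, $s$ lies in a maximal torus $T'$ of the stabilizer of $z$ in $G_{ad}$. The Lie algebra of $T'$ is fixed by $s$, hence by $\lambda$, so $\lambda$ takes its values in $T'$ and fixes $z$. Therefore $\lambda$ fixes $p$.

Let $\nu(t)\in SL_n$ be the diagonal matrix with entries $t^{n-|I|}$ on $I$ and $t^{-|I|}$ elsewhere. It lifts $\lambda(t)^n$. If $\zeta$ is a primitive $n$-th root of unity, then $\nu(\zeta)=\zeta^{-|I|}\,\mathrm{Id}$ is a non-trivial central element, so it acts non-trivially on $L_z$. Hence $e(p,\lambda)=-e(p,-\lambda)$ is not zero, and $p$ is not semistable.

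The stabilizer of a point of a closed orbit in $M^{ss}$ is reductive, so by the above it is trivial. An orbit of dimension $h$ cannot lie in the boundary of another orbit. Thus all the orbits in $M^{ss}$ are closed, and the action is free.
\qed

\subsection{Free actions come from admissible pairs}

In this subsection $H$ and $W=W'\oplus\h^3$ are arbitrary, and I assume that $H$ acts freely on $N^{ss}$. Each of the three lemmas is proved by building a point of $N^{ss}$ with non-trivial stabilizer. Recall that a semisimple Lie algebra is generated by two elements. For $z\in Z$ and $A\in\h^3$, let $p(z,A)\in N$ be the point whose other coordinates all vanish.

\begin{lemm}\label{l1}
The group $H$ is a product of groups $PGL_{n_i}$.
\end{lemm}

\pr
Let $s\in H$ be a semisimple element such that $\h^s$ is semisimple. Choose a point $z$ fixed by $s$ and a triple $A$ generating $\h^s$. A semisimple subalgebra of maximal rank lies in no proper parabolic subalgebra, so $A\in U$. Thus $p(z,A)$ is stable and fixed by $s$, and $s=1$.

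In particular $H$ is adjoint. Suppose that a simple root $\alpha_j$ has coefficient $c\geq2$ in the highest root of a simple factor of $H$. Then $\exp(2\pi i\,\omega_j^\vee/c)$ is a non-trivial element with semisimple centralizer. So all the factors have type $A$.
\qed

\medskip

The next lemma relies on a result of Borel, Friedman and Morgan \cite[sections 3.4 and 4.2]{bfm}. Let $a,b$ lie in a maximal compact subgroup of $G$, and assume that their commutator $c$ is central. Then $a$ and $b$ are simultaneously conjugate into the standard Levi subgroup whose simple roots are the $\alpha_k$ such that $\omega_k(c)\neq1$. In particular, \emph{if $c$ acts trivially on $L$, then $a$ and $b$ have a common fixed point in $Z$}.

\begin{lemm}\label{l2}
We have $H\simeq PGL_n$, and the centre of $SL_n$ acts faithfully on $L$.
\end{lemm}

\pr
Let $C$ be the centre of $\prod SL_{n_i}$. It maps to the centre of $G$. Let $c=(c_i)\in C$ act trivially on $L$, and let $d_i$ be the order of $c_i$. Write $\C^{n_i}=\C^{d_i}\otimes\C^{n_i/d_i}$.

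On $\C^{d_i}$, the matrix $\operatorname{diag}(1,c_i,\dots,c_i^{d_i-1})$ and a suitable cyclic permutation matrix have commutator $c_i$, and they act irreducibly. Multiplying them by roots of unity, we get elements $a,b$ of $\prod SL_{n_i}$ which generate a finite group and have commutator $c$. They have a common fixed point $z\in Z$.

Let $A$ generate $\kk=\bigoplus\mathfrak{sl}_{n_i/d_i}$, acting on the second factors. The point $p=p(z,A)$ is fixed by $a$ and $b$. Suppose that it is not semistable. Then there is a $\nu$ with $e(p,\nu)<0$ such that $P(\nu)$ contains the images of $a$ and $b$. As $\nu(t)A$ has a limit, we also have $\kk\subset\mathfrak p(\nu)$. This is absurd, since $a$, $b$ and $\kk$ together act irreducibly on each $\C^{n_i}$.

So $p$ is semistable, $a$ and $b$ are trivial in $H$, and $c=1$. It follows that $C$ is cyclic and embeds in the centre of $G$. Its order is at most four, so there is only one factor.
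\qed

\begin{lemm}\label{l3}
Every non-zero weight of $H$ in $\g$ or in $W$ is a root.
\end{lemm}

\pr
A weight of $PGL_n$ is a vector $\beta\in\Z^n$ with sum zero. Suppose that $\beta\neq0$ is not a root and occurs in $\g$ or in $W'$. Set $I=\{i:\beta_i>0\}$ and $\lambda=\lambda_I$. Then $k=\langle\beta,\lambda\rangle\geq2$. Let $s=\lambda(\zeta)$, where $\zeta$ is a primitive $k$-th root of unity. We have $s\neq1$, and $\kk=\h^s=\h^\lambda$ is a Levi subalgebra with centre $\C\lambda$.

\medskip

I first find a point $x\in M'$ which is fixed by $s$ and satisfies
\begin{equation}\label{x}
\langle\mu'(x),\lambda\rangle=0,\qquad e(x,\lambda)\geq0,\qquad e(x,-\lambda)\geq0 .
\end{equation}
Let $z\in Z$ be fixed by $\lambda$, and let $v\neq0$ be a vector of $\lambda$-weight $\pm k$ in the fibre $T_z^*Z\oplus W'\oplus W'^*$ of $M'$. The point $x=(z,v)$ is fixed by $s$. The function $\langle\mu',\lambda\rangle$ is $\lambda$-invariant and vanishes at $(z,0)$, so it vanishes at $x$. Under one of $\pm\lambda$ the point $x$ tends to $(z,0)$, and under the other it has no limit. Hence (\ref{x}) holds if $v$ has weight $k$ and $e(z,\lambda)\geq0$, or if $v$ has weight $-k$ and $e(z,\lambda)\leq0$.

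If $\beta$ occurs in $W'$, both weights $\pm k$ are available at any fixed point, and we are done. Otherwise, let $T_G$ be a maximal torus of $G_{ad}$ containing the diagonal torus of $H$, and let $\gamma$ be a root of $G$ restricting to $\beta$. The conjugates of $\gamma$ under the Weyl group span the space of weights. So there is a $T_G$-fixed point $z_1$ such that $\gamma$ is not a root of the Levi factor of its stabilizer.

The orbit of $z_1$ under the $SL_2$ attached to $\gamma$ is a rational curve, which $s$ fixes pointwise. Let $z_2$ be its other $T_G$-fixed point. One of $T^*_{z_1}Z$ and $T^*_{z_2}Z$ contains a vector of weight $k$, and the other contains a vector of weight $-k$. If $e(z_1,\lambda)$ and $e(z_2,\lambda)$ are both $\geq0$ or both $\leq0$, the previous construction applies at one of the two points. If they have opposite signs, a general point of the curve, seen in the zero section, satisfies (\ref{x}).

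\medskip

Now $\mu'(x)$ is fixed by $s$ and orthogonal to $\lambda$, so it lies in $[\kk,\kk]$. Let $A\in\kk^3$ generate $\kk$. The map $B\mapsto\sum[A_i,B_i]$ sends $\kk^3$ onto the orthogonal in $\kk$ of the centre of $\kk$, which is $[\kk,\kk]$. So there is $B\in\kk^3$ such that $p=(x,A,B)$ lies in $N$. This point is fixed by $s$.

Let $\nu$ be non-trivial with $e(p,\nu)$ finite. Then $\kk\subset\mathfrak p(\nu)$, so $P(\nu)=P(\pm\lambda)$, and $\nu$ is conjugate in $P(\nu)$ to a positive multiple of $\pm\lambda$. Since $\lambda$ fixes $A$ and $B$, we have $e(p,\pm\lambda)=e(x,\pm\lambda)\geq0$. Thus $p$ is semistable, a contradiction.
\qed

\begin{theo}\label{classification}
Let $G$ be simple and not of type $A$, let $Z=G/P$ with $P$ maximal, and let $H\subset G_{ad}$ be a non-trivial connected semisimple subgroup. Let $W$ be an $H$-module containing $\h^3$. The Hamiltonian reduction of $T^*(Z\times W)$ by $H$ is smooth if and only if
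\begin{enumerate}
\item the pair $(Z,H)$ is admissible, that is, it appears in the array of section \ref{s2} up to automorphisms of $G$, and
\item $W$ is a sum of adjoint and trivial modules.
\end{enumerate}
\end{theo}

\pr
By proposition \ref{smooth}, smoothness is equivalent to freeness. The conditions are sufficient by proposition \ref{free}. They are necessary by lemmas \ref{l2} and \ref{l3} and proposition \ref{gradings}, since the only dominant root of $PGL_n$ is the highest one.
\qed

\section{Mukai flops modulo $PGL_n$}\label{s4}

In this section $(Z,H)$ is admissible and $W=\h^r$ with $r\geq3$. A trivial summand in $W$ would only multiply the reduction by a vector space. I write $X_r(Z)$ for the reduction, and I set
$$Y_r(Z)=\Spec\co(N)^H,\qquad\Omega=\Spec\co(T^*Z).$$
Recall that $T^*Z\to\Omega$ is projective and birational, and that $\co_{T^*Z}$ has no higher cohomology, by the Grauert--Riemenschneider theorem.

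\subsection{The symplectic resolutions}

\begin{theo}\label{resolution}
The map $\pi:X_r(Z)\to Y_r(Z)$ is a projective symplectic resolution of a normal cone of dimension $2\dim Z+2(r-1)(n^2-1)$. Moreover:
\begin{enumerate}
\item $\Pic X_r(Z)\simeq\Z$.
\item Over $U/H$, the map $\pi$ is \'etale locally isomorphic, as a Poisson map, to the product of $T^*Z\to\Omega$ with a symplectic manifold.
\item The vertex of $Y_r(Z)$ is a symplectic leaf.
\end{enumerate}
\end{theo}

\pr
Write $X$ and $Y$ for the two varieties. By theorem \ref{classification} and proposition \ref{smooth}, $X$ is smooth and symplectic, of the given dimension. It is projective over $Y$ by construction. By lemma \ref{fibre}, $Y$ is normal and $\co(X)=\co(N^{ss})^H=\co(Y)$.

By Schur's lemma, $U\to U/H$ is a principal $H$-bundle. Let $S\to U/H$ be an \'etale map, with $S$ affine, over which it is trivial. Then $X\times_{\h^3\git H}S$ is the reduction of $M'\times T^*H\times T^*S$, which is $M'\times T^*S$. By flat base change, $Y\times_{\h^3\git H}S$ is the spectrum of its ring of functions, that is $\Omega\times T^*W'\times T^*S$. This proves (2), and shows that $\pi$ is birational.

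The variety $N_U$ is an equivariant vector bundle over $Z\times W'\times U$. By lemma \ref{fibre},
$$\Pic X=\Pic^H(N_U)=\Pic^H(Z\times W)=\Pic^H(Z)=\Z.L^n ,$$
which proves (1).

Let $\C^*$ act with weight two on the fibres of $T^*Z$, and with weight one on $W$ and $W^*$. The symplectic form and $\mu$ have weight two. Since $N$ is a complete intersection and $\co_M$ has no higher cohomology, the Koszul complex gives
\begin{equation}\label{koszul}
\co(Y)=\big(\co(M)/(\mu)\big)^H .
\end{equation}
So $\co(Y)$ is non-negatively graded, with $\co(Y)_0=\C$. Moreover $\co(Y)_1=0$, because $W^H=0$. The Poisson bracket has degree $-2$, so it preserves the maximal ideal of the vertex. This proves (3).
\qed

\subsection{The flops}

Let $(Z,Z')$ be one of the following pairs:
\begin{itemize}
\item $(E_6/P_1,E_6/P_6)$, with $H=PGL_3$;
\item $(E_6/P_3,E_6/P_5)$, with $H=PGL_3$;
\item the two spinor varieties of $Spin_{2l}$, for $l\geq5$ odd, with $H=SO_3$.
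\end{itemize}
According to the array, $(Z,H)$ and $(Z',H)$ are both admissible. By \cite{namikawa}, $T^*Z$ and $T^*Z'$ are small resolutions of the closure of one and the same nilpotent orbit $\mathbf O\subset\g$. The resulting map $T^*Z\dashrightarrow T^*Z'$ is not an isomorphism. It is the Mukai flop of type $E_{6,I}$, $E_{6,II}$ or $D_l$.

\begin{theo}\label{flops}
For every $r\geq3$ we have $Y_r(Z)=Y_r(Z')$, and the Mukai flop induces a fundamental flop
$$X_r(Z)\dashrightarrow X_r(Z').$$
These two varieties are the only projective symplectic resolutions of $Y_r(Z)$.
\end{theo}

\pr
The moment map depends on a point $(z,\xi)$ of $T^*Z$ only through $\xi\in\g$. Hence the zero fibres for $Z$ and for $Z'$ share the open subset $N^\circ$ defined by $\xi\in\mathbf O$ and $A\in U$. Its complement has codimension at least two in both. This follows from lemma \ref{fibre}, the smallness of the Mukai flop, and the fact that $N_U$ is an affine bundle over $M'\times U$.

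By normality, both cones are equal to $Y=\Spec\co(N^\circ)^H$. By theorem \ref{resolution} (2), both contractions are isomorphisms on $N^\circ/H$, so they are small. Over $U/H$, the induced birational map is \'etale locally the product of the Mukai flop with an identity map, so it is not an isomorphism. By theorem \ref{resolution} (1), it is a fundamental flop.

Since $Y$ has a small crepant resolution, it is terminal, and all its crepant resolutions are small. A projective one is therefore of the form $\operatorname{Proj}\bigoplus_{k\geq0}\co_Y(kD)$ for some non-zero $D\in\operatorname{Cl}(Y)\simeq\Z$. It depends only on the sign of $D$.
\qed

\rek
On $N^\circ$, the flop keeps $\xi$ and the coordinates in $T^*W$, and replaces $z$ by the point of $Z'$ attached to $(z,\xi)$. In type $E_6$ this point is computed in \cite{chaput}. For $E_{6,I}$, it is the octonionic line through $z$ on which the cotangent vector $\xi$ vanishes.

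\subsection{The exceptional series are not classical}

Let $Y$ be a Poisson variety, and let $\m$ be the maximal ideal of a point $y$. The bracket induces a skew form on $\m/\m^2$, and a Lie bracket on the kernel of this form. The result is the usual \emph{isotropy Lie algebra} $\mathfrak i_y(Y)$. It depends only on the formal Poisson germ, and it does not change when $Y$ is multiplied by a symplectic manifold. If $Y'\subset Y$ is a closed Poisson subvariety through $y$, then $\mathfrak i_y(Y')$ is a quotient of $\mathfrak i_y(Y)$.

Suppose that $Y$ is a cone whose bracket has degree $-2$, and that $\co(Y)_1=0$. Then the isotropy algebra at the vertex is the semidirect product of $\co(Y)_2$ with a nilpotent ideal, made of the elements of higher degree.

\begin{defi}
A Poisson variety is classical if, at each of its points, all the simple quotients of the isotropy Lie algebra are of type $A$, $B$, $C$ or $D$.
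\end{defi}

\begin{lemm}\label{classical}
The following varieties are classical, and so are their closed Poisson subvarieties:
\begin{enumerate}
\item the classical Lie algebras;
\item the affine reductions $\mu^{-1}(c)\git K$, where $K$ is any reductive group acting linearly on a symplectic vector space $V$ and $c$ is central.
\end{enumerate}
\end{lemm}

\noindent
This covers the classical nilpotent orbit closures, the affine quiver and hypertoric varieties, and the finite quotient singularities.

\medskip

\pr
In the first case the isotropy algebras are centralizers. Their reductive parts are, up to the centre, products of algebras $\mathfrak{gl}$, $\mathfrak{so}$ and $\mathfrak{sp}$.

In the second case, let $v$ have a closed orbit. By the symplectic slice theorem \cite{losev}, the Poisson germ at the image of $v$ is the germ at the origin of the reduction at zero of $(\kk.v)^\perp/\kk.v$ by the stabilizer $K_v$. After splitting off the invariant vectors, we may thus assume that $v=0$, $c=0$ and $V^K=0$. The reduction is then a closed Poisson subvariety of the cone $V\git K$, whose functions of degree two form the Lie algebra $\mathfrak{sp}(V)^K$. By Schur's lemma this is again a product of algebras $\mathfrak{gl}$, $\mathfrak{so}$ and $\mathfrak{sp}$.
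\qed

\begin{theo}\label{exceptional}
Let $(Z,H)$ be admissible, with $G$ of type $E_6$ or $E_7$, and let $r\geq3$.
\begin{enumerate}
\item No analytic neighbourhood of the vertex of $Y_r(Z)$ is classical.
\item The isotropy algebra at the vertex has Levi factor $\g_2\oplus\mathfrak{sp}_{2r}$ in type $E_6$, and $\mathfrak f_4\oplus\mathfrak{sp}_{2r}$ in type $E_7$.
\item If $r\geq7$, the Poisson germ at the vertex is not a transversal slice in a nilpotent orbit closure of any simple Lie algebra.
\end{enumerate}
\end{theo}

\pr
We have $\co(\Omega)_1=0$ and $\co(\Omega)_2=H^0(Z,T_Z)=\g$ by \cite{demazure}. So $\g$ is a quotient of the isotropy algebra at the vertex of $\Omega$. By theorem \ref{resolution} (2), the same holds at some point of $Y_r(Z)$. The action of $\C^*$ only rescales the bracket, and it moves this point into any neighbourhood of the vertex. This proves (1).

The degree two part of the ideal $(\mu)$ is a copy of $\h$, so it contains no non-zero invariant. By (\ref{koszul}),
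$$\co(Y_r(Z))_2=\g^H\oplus S^2(\h\otimes\C^{2r})^H=\g^H\oplus\mathfrak{sp}_{2r},$$
which proves (2).

For a slice in a nilpotent orbit closure, the isotropy algebra is a quotient of the centralizer of a nilpotent element. In a classical Lie algebra, such a centralizer has no quotient $\g_2$ or $\mathfrak f_4$. In an exceptional one, its Levi factor has rank at most $8$. So (3) follows from (2).
\qed

\begin{coro}\label{infinite}
Let $\mathcal L$ be any finite set of Poisson varieties, and let $Z$ be $E_6/P_1$ or $E_6/P_3$. For all large $r$, the germ of $Y_r(Z)$ at its vertex is neither classical, nor the product of a symplectic manifold with a germ of a member of $\mathcal L$. The flop $X_r(Z)\dashrightarrow X_r(Z')$ is therefore not a composition of flops modelled on such germs, between projective symplectic resolutions of $Y_r(Z)$.
\end{coro}

\pr
The germ is not classical by theorem \ref{exceptional}. By theorem \ref{resolution} (3) it has no smooth symplectic factor of positive dimension, and its dimension tends to infinity with $r$. This proves the first claim.

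By theorem \ref{flops} there is no other projective symplectic resolution. Since the Picard number is one, there is no projective contraction strictly between $X_r(Z)$ and $Y_r(Z)$. So the only flop starting from $X_r(Z)$ is the given one, and its base is $Y_r(Z)$.
\qed

\end{document}
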